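\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\bL}{\mathbb L}\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}\newcommand{\bx}{\mathbf x}
\newcommand{\sw}{\mathfrak{sw}}\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}\newcommand{\fp}{\mathfrak p}
\newcommand{\wt}{\mathsf w}
\DeclareMathOperator{\sign}{sign}\DeclareMathOperator{\sgn}{sgn}
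\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Res}{Res}

\title[Ehrhart coefficients and Seiberg--Witten invariants]
{Ehrhart coefficients and Seiberg--Witten invariants of arbitrary 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be any rational homology 3--sphere. We express its Seiberg--Witten invariants through coefficients of a multivariable Ehrhart quasipolynomial. The polytope is built from the linking matrix of a surgery presentation. In general its lattice points carry signs, but for a suitable presentation it is a disjoint union of simplices. If $M$ is plumbed along a tree, with arbitrary signature and first homology, then each Fourier coefficient of the Seiberg--Witten invariant is a single Ehrhart coefficient, up to an explicit normalization. This extends a theorem of L\'aszl\'o and N\'emethi on negative definite plumbings. We also determine exactly when their coefficient formula for integral homology spheres remains valid, and we give a lattice point formula for manifolds with positive first Betti number.
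\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The aim of this article is to read the Seiberg--Witten invariants of a 3--manifold from the Ehrhart quasipolynomial of a polytope, without assuming that the manifold is a singularity link.

Let $M$ be obtained by surgery on a framed link $\bL\subset S^3$ with $s$ components and linking matrix $I$. Assume for the moment that $\det I\ne0$, so that $H=H_1(M,\Z)$ is finite. The $spin^c$--structures on the trace of the surgery have Chern classes $K+2l$, where $K$ is a fixed vector and $l$ runs over $L'=\Z^s$. If $\sigma_l$ denotes the restriction to $M$, the \emph{normalized Seiberg--Witten invariant} is
\begin{equation}\label{eq:N}
N(l):=-\sw_{\sigma_l}(M)-\frac{(K+2l)^2-\sign(I)}{8}.
\end{equation}
Laurent polynomials in $x_1,\dots,x_s$ act on functions on $L'$ by $(\bx^bF)(l)=F(l-b)$.

\subsection{}
Suppose that $\bL$ comes from a negative definite plumbing tree with valencies $\delta_v$. N\'emethi \cite{Ne} showed that, deep in the Lipman cone, $N$ is the counting function of the topological Poincar\'e series. L\'aszl\'o and N\'emethi \cite{LN} associated a non--convex polytope with the denominator of this series. In the chambers which meet the interior of the Lipman cone, its equivariant Ehrhart quasipolynomial $\cL$ satisfies
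\begin{equation}\label{eq:LN}
\prod_{\delta_v\ge3}(1-x_v)^{\delta_v-2}\cdot\cL=N .
\end{equation}
For $H=0$ they deduced that one coefficient of $\cL$ is the normalized Casson invariant \cite[\S 8.2]{LN}. For $H\neq0$ they identified the equivariant coefficients for lens spaces, and for star--shaped graphs with null--homologous regular fiber.

Later L\'aszl\'o and Szil\'agyi \cite{LS} reduced the counting function to one-- and two--variable pieces, and L\'aszl\'o, Nagy and N\'emethi \cite{LNN} used a duality to obtain lattice point formulae in fixed polytopes. All these works concern negative definite plumbings. In their setting the polytopes are bounded because the entries of $-I^{-1}$ are positive.

\subsection{}
Our construction needs neither a plumbing nor a definite form. We only ask that the graph $\Gamma$ of non--zero linking numbers be connected, and this can be arranged for every $M$. From the matrix $I$ alone we build an $s$--dimensional \emph{twisted polytope} $P(l)$, that is, a signed union of half--open convex polytopes. Its lattice point count $\cL$ is a single quasipolynomial on the whole of $L'$, and
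\begin{equation}\label{eq:intro}
\Delta\cdot\cL=N,
\end{equation}
where $\Delta$ is the multivariable Alexander polynomial of $\bL$ (Theorem \ref{th:main}). Every rational homology sphere has a presentation for which, when $l$ lies in a suitable cone, $P(l)$ consists of $s$ simplices and no signs occur (Corollary \ref{cor:simplices}).

From (\ref{eq:intro}) we identify the Ehrhart coefficients which carry the invariants.

(a) For a plumbing tree of any signature and with any finite $H$, every Fourier coefficient of $\sw$ is a single normalized coefficient of $\cL$. The same is true for the polytopes of \cite{LN} (Theorem \ref{th:tree}).

(b) The particular coefficient considered in \cite[\S 8.2]{LN} computes the average of $\sw$ over a coset of the subgroup $H_0\subset H$ generated by the classes of the nodes. It computes $\sw$ itself if and only if $H_0=0$ (Theorem \ref{th:tree}(c)).

(c) For an arbitrary link, the `third coefficient' of \cite{LN} is replaced by a sum of third coefficients indexed by the spanning trees of $\Gamma$, and a volume term. This gives the Casson--Walker invariant. The rest of $\sw$ is given by the leading coefficients of the periodic parts of $\cL$ (Theorem \ref{th:general}).

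Thus, outside the plumbed case, the invariants are linear combinations of Ehrhart coefficients, with weights taken from $\Delta$. Some such input is unavoidable, since $\cL$ depends only on $I$. If $b_1(M)>0$, then (\ref{eq:intro}) survives as a lattice point formula for the Seiberg--Witten invariant, up to a global sign (Theorem \ref{th:b1}).

\subsection{}
Several ingredients come from earlier work. Our polytopes are sums of `towers', which are relatives of the twisted cubes of Grossberg and Karshon \cite{GK}. Their counting functions solve the difference equations of Dahmen and Micchelli \cite{DaM}, and they occur as convolutions along flags in the work of De Concini, Procesi and Vergne \cite{DPV}. Each tower accounts for one 2--handle. Here we follow the method which Braun and N\'emethi \cite{BN} used for deleting a vertex of a negative definite graph: one pole of a rational function produces the Casson--Walker invariant, and the others produce the torsion. General surgery formulae for these two invariants, in terms of all the sublinks of $\bL$, are due to Lescop \cite{Le} and Turaev \cite{T2}. The point of our construction is a choice of flags for which the towers are bounded, no matter how many non--principal minors of $I$ vanish, and for which all the handles share the same numerator $\Delta$.

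\subsection{}
The article is divided as follows.

2. \ Surgery presentations and their invariants

3. \ Ehrhart theory of towers

4. \ The polytope associated with a linking matrix

5. \ The Seiberg--Witten invariants as Ehrhart coefficients

6. \ The case of positive first Betti number.

\section{Surgery presentations and their invariants}

\subsection{Notations}
Let $\bL=\bigcup_{v\in\cV}\bL_v$ be an oriented framed link in $S^3$, where $\cV=\{1,\dots,s\}$ and $s\ge2$. Let $I$ be its linking matrix and $M$ the result of the surgery. Set $A:=-I$ and $\delta_v:=\sum_{w\ne v}I_{vw}$.

The graph $\Gamma$ has vertex set $\cV$, and distinct vertices $v,w$ are joined if $I_{vw}\ne0$. Every closed connected oriented 3--manifold has a presentation with $\Gamma$ connected: take any presentation and blow up an unknot which links each component once. A plumbing tree, with all genera zero, corresponds to a tree of unknots joined by positive Hopf clasps. In that case $\delta_v$ is the valency of $v$.

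The lattice $L':=H_1(S^3\setminus\bL,\Z)$ has the meridians $\mu_v$ as a basis, and we write $l=\sum_vl_v\mu_v$. The framing curves are $\nu_v=\sum_wI_{vw}\mu_w$. They span a sublattice $L$, and $H=L'/L$. Put
\[
K:=\sum_v(I_{vv}+2)\mu_v,\qquad \rho:=\frac12\sum_v(\delta_v-1)\mu_v .
\]
These vectors satisfy
\begin{equation}\label{eq:Krho}
\textstyle\sum_v(\mu_v+\nu_v)=K+2\rho .
\end{equation}
We denote by $\sigma_l$ the restriction to $M$ of the $spin^c$--structure on the trace whose Chern class takes the value $(K+2l)_v$ on the $v$--th handle. It depends only on $[l]\in H$. If $\det I\neq0$ we set $k^2:=k^TI^{-1}k$ and define $N$ by (\ref{eq:N}), where $\sign(I)$ is the signature. In the notation of \cite{LN} one has $\mu_v=E_v^*$, $\nu_v=-E_v$ and $\sigma_l=[-l]*\sigma_{can}$.

The element of a group ring corresponding to $b$ is written $\bx^b$, and $x_v:=\bx^{\mu_v}$. Characters take values in $\C^*$, and elements of group rings are also regarded as functions of a character. A linear form $z:L'\to\C$, with coordinates $z_v=z(\mu_v)$, defines the character $e^z$.

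\subsection{The Alexander polynomial}\label{ss:alex}
Let $\nabla$ be the Conway potential function of $\bL$ \cite{Ha}, and set $C(z):=\nabla(e^{z_1/2},\dots,e^{z_s/2})$. For a knot, $C$ is the symmetric normalized Alexander polynomial at $e^z$, divided by $2\sinh(z/2)$. In general $C(-z)=(-1)^sC(z)$, and one has the Torres formula
\begin{equation}\label{eq:torres}
C|_{z_v=0}=2\sinh\Big(\frac12\sum_{w\ne v}I_{vw}z_w\Big)\cdot C_{\bL\setminus\bL_v}.
\end{equation}
We normalize the Alexander polynomial $\Delta=\sum_b\iota_b\bx^b\in\Z[L']$ by
\[
\Delta(e^z)=(-1)^se^{z(\rho)}C(z).
\]
Adding a positive meridian of $\bL_v$ as a new component multiplies $\Delta$ by $1-x_v$. The positive Hopf link has $\Delta=1$. Hence $\Delta=\prod_v(1-x_v)^{\delta_v-1}$ for a plumbing tree.

For a spanning tree $T$ of $\Gamma$ put $I_T:=\prod_{vw\in T}I_{vw}$, and let $n(T)_v$ be the valency of $v$ in $T$ minus one. For $\chi\in\widehat H$ let $\omega(\chi)$ be the number of vertices with $\chi(\mu_v)=1$. Part (a) of the next lemma is the known multivariable form of the Hosokawa--Hartley--Hoste formula, cf.\ \cite{Ha,Bu}.

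\begin{lemma}\label{lem:initial}
(a) Set $\Theta:=\sum_TI_T\,z^{n(T)}$, a form of degree $s-2$. Then for certain numbers $\gamma_m$
\[
C(z)=\Theta(z)+\sum_{|m|=s}\gamma_mz^m+(\text{terms of degree}>s).
\]

(b) Consider the matrix whose $v$--th row is $z(\mu_v)A_v+z(\nu_v)e_v$, where $A_v$ and $e_v$ are the rows of $A$ and of the identity matrix. Its minor obtained by deleting the $j$--th row and column equals $z_j\Theta(z)$.

(c) If $\chi\in\widehat H\setminus\{1\}$, then $\Delta$ vanishes at $\chi$ to order at least $\omega(\chi)$.
\end{lemma}

\begin{proof}
(a) A monomial of degree less than $s$ omits some variable $z_v$, so its coefficient is determined by (\ref{eq:torres}). This settles $s=2$. For $s\geq 3$ the terms of $\Theta$ without $z_v$ come from the trees in which $v$ is a leaf, so their sum is $(\sum_{w\ne v}I_{vw}z_w)\,\Theta_{\bL\setminus\bL_v}$. Now use induction.

(b) Multiplying the $w$--th column by $z_w$, for every $w$, we get the Laplacian of $\Gamma$ with edge weights $I_{vw}z_vz_w$. Apply the matrix--tree theorem.

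(c) More generally, let $\xi\ne1$ be a character of $L'$ with $\xi(\mu_v)=\xi(\nu_v)=1$ for all $v$ in a set $W$. We show that $\Delta(\xi e^z)$ has order at least $|W|$. For $W=\emptyset$ this holds for knots too, since $\xi\ne1$. A monomial of degree less than $|W|$ omits some $z_v$ with $v\in W$. By (\ref{eq:torres}) we have $\Delta|_{x_v=1}=(1-\bx^{\nu_v})|_{x_v=1}\,\Delta_{\bL\setminus\bL_v}$. By induction this has order at least $1+(|W|-1)$ at $\xi$.
\end{proof}

\subsection{Torsions and the Seiberg--Witten invariant}\label{ss:facts}
We collect the topological results which will be used.

Let $Y$ be a compact connected oriented 3--manifold whose boundary consists of $k\ge0$ tori, equipped with an Euler structure and a homology orientation. We write $\tau_Y$ for Turaev's maximal abelian torsion multiplied by $(-1)^{k+1}$. A Dehn filling with oriented core induces an Euler structure and a homology orientation on the filled manifold. Every such pair on the filled manifold is induced, and the result of several fillings does not depend on their order. For these facts and the following ones see \cite[\S\S1, 3, 5, 7, 8 and Appendix 2]{T2} or \cite{T3}.

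\smallskip
(T1) $\tau_Y$ is a rational function on $\Hom(H_1(Y),\C^*)$, regular away from the trivial character. If $b_1(Y)\ge2$, then $\tau_Y\in\Z[H_1(Y)]$. Assume that $k=b_1(Y)=1$. Let $q$ be the order of the torsion subgroup of $H_1(Y)$, and $D(t)$ the symmetric Alexander polynomial of $Y$ with $D(1)=1$. Then on the identity component $\tau_Y=qD(t)/(1-t)$, up to sign and a power of $t^{1/2}$.

\smallskip
(T2) If $Y'$ is a filling of $Y$ with oriented core $c$, then $\tau_Y(\xi)=(1-\xi(c))\,\tau_{Y'}(\xi)$ for every character $\xi$ of $H_1(Y')$ with $\xi(c)\ne1$. In particular, if $c$ has infinite order, this is an identity of rational functions.

\smallskip
(T3) Give the exterior of $\bL$ the Euler structure of charge $(\delta_v-1)_v$ and the homology orientation of the oriented link. Then its torsion is $\Delta$. Filling along $\mu_v$, with core $\nu_v$, induces the corresponding data for the sublink. Filling along all the $\nu_v$, with cores $\mu_v$, induces $\sigma_0$ on $M$ (for this identification see \cite[\S3]{DM}). If $\det A\neq0$, then $\sgn(\det A)\tau_M$ is the torsion for the homology orientation given by Poincar\'e duality.

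\smallskip
All partial fillings of the exterior of $\bL$ will carry the data induced as in (T3).

Let $\lambda(M)$ be the Casson--Walker invariant in the normalization of \cite{Le}. By Nicolaescu's theorem \cite{Ni}, with the sign convention of \cite[\S3.4]{BN} and \cite{LN}, the invariant $\sw$ of a rational homology sphere is $\lambda(M)/|H|$ minus the torsion. By (T3) this means that
\begin{equation}\label{eq:nic}
\sw_{\sigma_l}(M)=\frac{\lambda(M)}{|H|}-\frac1{\det A}\sum_{\chi\in\widehat H\setminus\{1\}}\chi(l)^{-1}\tau_M(\chi).
\end{equation}

Finally we recall Walker's surgery formula \cite[Ch.~4]{W}, see also \cite{Le}. Let the rational homology sphere $M''$ be obtained from the rational homology sphere $M'$ by surgery on a framed knot with exterior $Y$. Choose integers $d,d'$ with $|d|=|H_1(M')|$ and $|d'|=|H_1(M'')|$, such that the rational self--linking number of the framed knot is $-d'/d$. After the two Dedekind sums are combined by reciprocity, the formula reads
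\begin{equation}\label{eq:walker}
\frac{\lambda(M'')}{|d'|}-\frac{\lambda(M')}{|d|}
=\frac{d^2+d'^2+q^2-12q^2D''(1)}{24\,dd'}-\frac{\sgn(dd')}8 ,
\end{equation}
with $q$ and $D$ as in (T1).

\section{Ehrhart theory of towers}

\subsection{The definition}
Let $\Lambda$ be a lattice, and $\beta_1,\dots,\beta_r$ an ordered basis of $\Lambda\otimes\Q$. Let $(c_i)_{i\in S}$ be a finite list of non--zero vectors of $\Lambda$. We put $i$ into the \emph{block} $B_p$ if the last non--zero coordinate of $c_i$ is the $p$--th one, and we denote the sign of this coordinate by $\varepsilon_i$.

Let $\theta^+$ be the characteristic function of $[0,\infty)$, and $\theta^-:=\theta^+-1$. For $m\in\R^S$ set
\begin{equation}\label{eq:weight}
\wt(m):=\prod_{p=1}^r\Big(\prod_{i\in B_p}\theta^{\varepsilon_i}(m_i)-\prod_{i\in B_p}\theta^{-\varepsilon_i}(m_i)\Big)\in\{0,\pm1\}.
\end{equation}
An empty block contributes the factor $0$. A block consisting of the vector $\beta_p$ alone contributes the factor $1$.

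\begin{definition}
The \emph{tower} with parameter $l$ is the restriction of $\wt$ to the affine space $\{m:\sum_im_ic_i=l\}$. Its \emph{Ehrhart function} $\cL(l)$ is the sum of $\wt$ over the integral points of this space.
\end{definition}

\subsection{Quasipolynomiality}
A quasipolynomial $\cL$ on $\Lambda$ has a unique finite decomposition
\begin{equation}\label{eq:fourier}
\cL(l)=\sum_\xi\xi(l)^{-1}\fp_\xi(l),
\end{equation}
where the $\xi$ are characters of finite order and the $\fp_\xi$ are polynomials. The translation $\bx^c$ acts on $\fp_\xi$ as $\xi(c)e^{-\partial_c}$, where $\partial_c$ is the directional derivative. Hence $1-\bx^c$ acts invertibly on polynomials if $\xi(c)\neq1$. If $\xi(c)=1$, it acts as $\partial_c$ times an invertible operator.

\begin{theorem}\label{th:tower}
(a) A tower has bounded support, hence it is a signed union of half--open convex polytopes.

(b) $(1-\bx^{c_i})\cL$ is the Ehrhart function of the list with $c_i$ deleted.

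(c) $\cL$ is a quasipolynomial on the whole of $\Lambda$, and $\deg\fp_\xi\le\#\{i:\xi(c_i)=1\}-r$.
\end{theorem}

\begin{proof}
(a) On the support of $\wt$, the numbers $\varepsilon_im_i$ with $i\in B_p$ are either all $\geq0$ or all $\le0$. Thus the last coordinate of the equation $\sum m_ic_i=l$ bounds the variables of $B_r$. The preceding coordinate then bounds those of $B_{r-1}$, and so on.

(b) For an integer $m$, the difference $\theta^\pm(m)-\theta^\pm(m-1)$ is $1$ if $m=0$, and $0$ otherwise.

(c) By (b), $\cL$ is annihilated by the $r$ products $\prod_{i\in B_p}(1-\bx^{c_i})$. A character at which all of them vanish is trivial on one vector from each block, hence on a sublattice of finite index. So these characters have finite order, and there are finitely many of them. Therefore the translates of $\cL$ span a finite dimensional space, and the decomposition of this space into generalized eigenspaces gives (\ref{eq:fourier}).

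Let $k_p$ be the number of $i\in B_p$ with $\xi(c_i)=1$. The product of the corresponding operators $\partial_{c_i}$ annihilates $\fp_\xi$. It is homogeneous, and its leading monomial in the lexicographic order is $\partial_{\beta_p}^{k_p}$. Hence the ideal generated by these $r$ products contains all forms of degree greater than $\sum_p(k_p-1)$.
\end{proof}

\section{The polytope associated with a linking matrix}

Throughout this section $\Gamma$ is connected.

\subsection{The construction}\label{ss:constr}
The flags are provided by the following observation.

\begin{lemma}\label{lem:order}
Let $F\subset\cV$. For $v\in F$ let $(f_v,c_v)$ be either $(\mu_v,\nu_v)$ or $(\nu_v,\mu_v)$. Assume that the vectors $f_v$ do not span $L'\otimes\Q$. Then $F$ has an ordering $v_1,v_2,\dots$ such that
\begin{equation}\label{eq:order}
c_{v_p}\notin\Q\langle f_{v_1},\dots,f_{v_p}\rangle\quad\text{for every }p.
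\end{equation}
\end{lemma}

\begin{proof}
By induction it is enough to find the last element of a non--empty $F$. Suppose that $U=\Q\langle f_v\rangle_{v\in F}$ contains every $c_v$, $v\in F$. Since $\dim U\le|F|$, we get $U=\Q\langle\mu_v\rangle_{v\in F}$. Since $U$ also contains $\nu_v$ for $v\in F$, no edge of $\Gamma$ leaves $F$. Hence $F=\cV$ and $U=L'\otimes\Q$, a contradiction.
\end{proof}

Let $d_0=1,d_1,\dots,d_s$ be the leading principal minors of $A$. Until \ref{ss:main} we assume that none of them is zero. Fix $j\in\cV$ and put
\[
(f_v,c_v):=(\nu_v,\mu_v)\ \text{ for }v<j,\qquad (f_v,c_v):=(\mu_v,\nu_v)\ \text{ for }v>j .
\]
The linear form
\[
\phi_j(l):=\det(-\nu_1,\dots,-\nu_{j-1},\,l,\,\mu_{j+1},\dots,\mu_s)
\]
vanishes on the $f_v$, and satisfies $\phi_j(\mu_j)=d_{j-1}$ and $\phi_j(\nu_j)=-d_j$. In particular the $f_v$ are linearly independent. Order $\cV\setminus\{j\}$ as in Lemma \ref{lem:order}, and choose $\beta$ with $\phi_j(\beta)>0$.

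\begin{definition}
Let $P^{(j)}(l)$ be the tower of the $2s$ vectors $\mu_v,\nu_v$ with respect to the basis $f_{v_1},\dots,f_{v_{s-1}},\beta$, and let $\cL^{(j)}$ be its Ehrhart function. We set
\[
P(l):=-\sum_{j=1}^sP^{(j)}(l),\qquad \cL:=-\sum_{j=1}^s\cL^{(j)} .
\]
\end{definition}

All these towers lie in the same $s$--dimensional affine space. Its integral points correspond to the vectors $\sum_vm_v\mu_v\in L'$ of class $[l]\in H$. Thus $\cL$ is an equivariant count in the sense of \cite{LN}.

\subsection{The contribution of one tower}
We keep $j$ fixed, and write $\phi=\phi_j$, $d=d_{j-1}$ and $d'=d_j$. Let $M_j$ be the result of the surgery on the first $j$ components. Let $N_j$ be its normalized invariant, regarded as a function on $L'$ which depends only on $l_1,\dots,l_j$. Thus $M_0=S^3$ and $N_0=0$.

Let $Y_p$ be the exterior of $\bL$ filled along $f_{v_1},\dots,f_{v_p}$. Then $Y:=Y_{s-1}$ is the exterior of $\bL_j$ in $M_{j-1}$, and its fillings along $\mu_j$ and $\nu_j$ are $M_{j-1}$ and $M_j$. By (\ref{eq:order}) and (T2),
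\begin{equation}\label{eq:step}
\tau_{Y_{p-1}}\ \text{ restricts to }\ (1-\bx^{c_{v_p}})\,\tau_{Y_p}\qquad(1\le p\le s-1).
\end{equation}
Consider the rational function
\[
R:=\frac{\tau_Y}{(1-\bx^{\mu_j})(1-\bx^{\nu_j})}.
\]
Let $R^\pm(l)$ be the coefficient of the class of $l$ in that expansion of $R$ on whose support $\pm\phi$ is bounded from below.

\begin{lemma}\label{lem:collapse}
$\Delta\cdot\cL^{(j)}=R^+-R^-$.
\end{lemma}

\begin{proof}
Let $F_p$ be the Ehrhart function of the list with $c_{v_1},\dots,c_{v_p}$ deleted. By (\ref{eq:order}), the first $p$ blocks of the list of $F_{p-1}$ are $\{f_{v_1}\},\dots,\{f_{v_p}\}$. Hence $F_{p-1}$ is invariant under translation by these vectors, that is, it is a function on $H_1(Y_p)$.

For $p\le s-2$ the torsion $\tau_{Y_p}$ is a Laurent polynomial by (T1). So (\ref{eq:step}) and Theorem \ref{th:tower}(b) give
\[
\tau_{Y_{p-1}}F_{p-1}=\tau_{Y_p}(1-\bx^{c_{v_p}})F_{p-1}=\tau_{Y_p}F_p .
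\]
Therefore $\Delta\cdot\cL^{(j)}=\tau_{Y_{s-2}}F_{s-2}$.

The list of $F_{s-2}$ consists of the $f_v$, which form a basis of the kernel of $L'\to H_1(Y)$, and of the top block $\{c,\mu_j,\nu_j\}$, where $c=c_{v_{s-1}}$. The series $\sum_m\theta^\pm(m)y^m$ are the two expansions of $1/(1-y)$. Hence $F_{s-2}$ is the difference of the coefficient functions of the two expansions of
\[
1/\big((1-\bx^c)(1-\bx^{\mu_j})(1-\bx^{\nu_j})\big).
\]
Multiply by $\tau_{Y_{s-2}}$ and use (\ref{eq:step}) for $p=s-1$.
\end{proof}

Let $q$ and $D$ be associated with $Y$ as in (T1). The quotient of $H_1(Y)$ by $\mu_j$ has order $|d|=|\phi(\mu_j)|$. It follows that $\phi(H_1(Y))=q\Z$.

\begin{lemma}\label{lem:trivial}
With $k=K+2l$ one has
\[
e^{-u\phi(l)}R(e^{u\phi})=\frac{q\,D(e^{qu})\,e^{-u\phi(k)/2}}{8\sinh(qu/2)\sinh(du/2)\sinh(d'u/2)} .
\]
\end{lemma}

\begin{proof}
Start from $C(z)$. For $p=1,\dots,s-1$ restrict to $z(f_{v_p})=0$ and divide by $2\sinh(z(c_{v_p})/2)$, which is not identically zero by (\ref{eq:order}). The result is an odd function $g(u)$ on the line $z=u\phi$. Since $1-e^y=-2e^{y/2}\sinh(y/2)$, (\ref{eq:step}) shows that
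\[
\tau_Y(e^{u\phi})=-e^{u\phi(\rho-\frac12\sum_{v\ne j}c_v)}\,g(u).
\]
We follow the initial term through this process with the help of Lemma \ref{lem:initial}(a),(b). The step belonging to $v$ replaces the $v$--th row of the determinant by $A_v$ if $v<j$, and by $e_v$ if $v>j$. At the end we obtain $d_{j-1}/z_j=1/u$.

Thus $g$ is odd and starts with $1/u$. This fixes the sign and the power of $t=e^{qu}$ in (T1), so that $g(u)=qD(e^{qu})/(2\sinh(qu/2))$. Now divide by $(1-e^{du})(1-e^{-d'u})$, and use (\ref{eq:Krho}) together with $\phi(f_v)=0$.
\end{proof}

\begin{proposition}\label{prop:handle}
$R^--R^+=N_j-N_{j-1}$.
\end{proposition}

\begin{proof}
The characters of $H_1(Y)$ form $q$ copies of $\C^*$. As a coordinate $t$ we take the value on an element with $\phi=q$. Consider the form $\xi(l)^{-1}R(\xi)\,\mathrm dt/t$. The average of its residues at the $q$ points $t=0$ is $R^+(l)$, and the average at the points $t=\infty$ is $-R^-(l)$. In the local coordinate $u\mapsto\xi e^{u\phi}$ one has $\mathrm dt/t=q\,\mathrm du$. So the residue theorem gives
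\begin{equation}\label{eq:res}
R^-(l)-R^+(l)=\sum_\xi\xi(l)^{-1}\Res_{u=0}\,e^{-u\phi(l)}R(\xi e^{u\phi}).
\end{equation}

By Lemma \ref{lem:trivial}, the term of $\xi=1$ equals
\[
\frac{\phi(k)^2}{8dd'}+\frac{12q^2D''(1)-q^2-d^2-d'^2}{24\,dd'} .
\]
Completing the square shows that the $j$--th handle changes $k^2$ by $-\phi(k)^2/(dd')$, and the signature by $-\sgn(dd')$. Hence, by (\ref{eq:walker}), this term is the increment of $-\lambda/|H|-(k^2-\sign)/8$ from $M_{j-1}$ to $M_j$.

In view of (\ref{eq:nic}), it remains to show that for $\xi\ne1$ the function $R(\xi e^{u\phi})$ has at most a simple pole at $u=0$, with residue
\begin{equation}\label{eq:residue}
\tau_{M_j}(\xi)/d'-\tau_{M_{j-1}}(\xi)/d .
\end{equation}
Here the first summand is omitted if $\xi(\nu_j)\neq1$, and the second if $\xi(\mu_j)\ne1$. If at least one of them is omitted, the claim follows directly from (T1) and (T2).

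Suppose then that $\xi(\mu_j)=\xi(\nu_j)=1$. Choose a knot in $Y$ whose class $c_0$ has infinite order and satisfies $\xi(c_0)\ne1$. This is possible because we may add multiples of $\mu_j$ to any class. Let $Y^\circ$ be its exterior in $Y$, equipped with data which induce those of $Y$. The new knot has non--zero linking number with $\bL_j$ in $M_{j-1}$. Hence $\mu_j,\nu_j$ form a basis of $H_1(Y^\circ,\Q)$, and $y_1=1-\bx^{\mu_j}$, $y_2=1-\bx^{\nu_j}$ are local coordinates at $\xi$ on the character group of $H_1(Y^\circ)$.

By (T2), the restriction of $\tau_{Y^\circ}$ to $y_1=0$ is $y_2$ times the torsion of $Y^\circ$ filled along $\mu_j$. By (T1) and (T2) the latter torsion is regular at $\xi$, with value $(1-\xi(c_0))\tau_{M_{j-1}}(\xi)$. The axis $y_2=0$ is treated in the same way. Thus
\[
\tau_{Y^\circ}=(1-\xi(c_0))\big(y_2\,\tau_{M_{j-1}}(\xi)+y_1\,\tau_{M_j}(\xi)\big)+O(|y|^2).
\]
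Restrict this to the characters of $H_1(Y)$ and divide by $(1-\bx^{c_0})y_1y_2$. We obtain
\[
R(\xi e^{u\phi})=\frac{\tau_{M_{j-1}}(\xi)}{1-e^{du}}+\frac{\tau_{M_j}(\xi)}{1-e^{-d'u}}+O(1),
\]
which proves (\ref{eq:residue}).
\end{proof}

\subsection{The main identity}\label{ss:main}
We now drop the assumption on the leading minors.

\begin{theorem}\label{th:main}
Let $I$ be a symmetric integral matrix of size $s\ge2$, with $\det I\ne0$ and connected graph $\Gamma$. There is a twisted polytope $P(l)$, $l\in L'$, which is a signed sum of at most $3s/2$ towers of dimension $s$, and whose Ehrhart function $\cL$ has the following properties.

(a) $\cL$ is a quasipolynomial on $L'$, and $\deg\fp_\chi\le\omega(\chi)$ for every $\chi\in\widehat H$.

(b) For every framed link with linking matrix $I$ and for every $l\in L'$,
\[
\sum_b\iota_b\,\cL(l-b)=-\sw_{\sigma_l}(M)-\frac{(K+2l)^2-\sign(I)}8 .
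\]
\end{theorem}

\begin{proof}
Assume first that all $d_j\ne0$, and take the polytope of \ref{ss:constr}. A character $\chi\in\widehat H$ is trivial on exactly $s+\omega(\chi)$ vectors of the list, so (a) follows from Theorem \ref{th:tower}(c). By Lemma \ref{lem:collapse} and Proposition \ref{prop:handle} we have $\Delta\cdot\cL=\sum_j(N_j-N_{j-1})=N$, which is (b).

In general we blow up. To blow up $u\in\cV$ means to add a meridian of $\bL_u$ with framing $-1$, as a new vertex $u'$, and to decrease the framing of $u$ by one. We order the vertices by Gaussian elimination. If the current Schur complement $B$ of $A$ has a non--zero diagonal entry, we take the corresponding vertex next. Otherwise some $B_{uv}$ with $u\ne v$ is non--zero. In that case we blow up $u$ and take $u,v,u'$ next. The block of these three vertices is
\[
\begin{pmatrix}1&B_{uv}&-1\\ B_{uv}&0&0\\ -1&0&1\end{pmatrix},
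\]
with leading minors $1,-B_{uv}^2,-B_{uv}^2$. What remains is the Schur complement of $\{u,v\}$ in $B$. In this way, after blowing up a set $U$ of at most $s/2$ vertices, we reach a link to which the first case applies. We mark its invariants by a tilde.

By \ref{ss:alex}, $\widetilde\Delta=\Delta\prod_{u\in U}(1-x_u)$. Regard $L'$ as the sublattice of $\widetilde L'$ where all $l_{u'}$ vanish. For $l\in L'$ the class $\widetilde K+2l$ restricts to $K+2l$ on the original trace, and it has value $1$ on each exceptional sphere. Hence $\widetilde N|_{L'}=N$. Therefore (b) holds for
\[
\cL:=\Big(\prod_{u\in U}(1-x_u)\cdot\widetilde\cL\Big)\Big|_{L'} .
\]
By Theorem \ref{th:tower}(b), this function is obtained by deleting the vectors $\mu_u$, $u\in U$, from each of the $s+|U|$ towers. The resulting towers have dimension $s$.

For (a), note that the vectors belonging to $u$ and $u'$ in the new list are $\nu_u-\mu_u+\mu_{u'}$, $\mu_u-\mu_{u'}$ and $\mu_{u'}$. An extension of $\chi$ to $\widetilde L'$ is trivial on all three only if $\chi(\mu_u)=1$. So it is trivial on at most $s+|U|+\omega(\chi)$ vectors of the list, and Theorem \ref{th:tower}(c) applies again.
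\end{proof}

The connectedness of $\Gamma$ cannot be omitted, since $\Delta=0$ for a split link. The signs, on the other hand, disappear for a good presentation.

\begin{corollary}\label{cor:simplices}
Every rational homology sphere has a surgery presentation, and an open simplicial cone $\mathcal C\subset L'\otimes\R$, with the following property. For $l\in\mathcal C\cap L'$ the number $\cL(l)$ of Theorem \ref{th:main} is the ordinary number of lattice points in the disjoint union of $s$ half--open $s$--dimensional simplices.
\end{corollary}

\begin{proof}
By blowing up we make $s\geq3$ odd. Each minor of $g^TIg$ is a non--zero polynomial function of $g\in SL_s(\C)$, because these matrices run over all symmetric matrices with determinant $\det I$. The group $SL_s(\Z)$ is Zariski dense in $SL_s(\C)$, and it acts by handle slides. So we may assume that all minors of $I$ are non--zero.

Then $\phi_j(c_v)\ne0$ for all $v\ne j$. Hence the top block of $P^{(j)}$ has $s+1$ elements, and the other blocks contribute the factor $1$ to (\ref{eq:weight}). If $\phi_j(l)>0$, the tower is a simplex with the constant weight $\prod_i\varepsilon_i$, the product being taken over the top block. If $\phi_j(l)<0$, it is a simplex with weight $-(-1)^{s+1}\prod_i\varepsilon_i=-\prod_i\varepsilon_i$. So $-P^{(j)}(l)$ has weight $+1$ on one side of the hyperplane $\phi_j=0$. The forms $\phi_j$ are linearly independent, since their matrix is triangular with diagonal entries $d_{j-1}$. Let $\mathcal C$ be the intersection of these $s$ half--spaces.
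\end{proof}

\begin{example}
Take the indefinite matrix $I=\left(\begin{smallmatrix}-1&2\\2&-3\end{smallmatrix}\right)$. Then $\phi_1=l_1$ and $\phi_2=2l_1+l_2$. Their values on the two top blocks are $(1,-1,2)$ and $(2,1,1)$. The two triangles give
\[
\cL(l)=\big\lfloor(l_1+1)^2/4\big\rfloor-\big\lfloor(2l_1+l_2+2)^2/4\big\rfloor .
\]
Here $H=0$ and $K^2=\sign(I)=0$. Hence the surgery on any link with this matrix has Casson invariant $-\sum_b\iota_b\cL(-b)$. For the torus link $T_{2,4}$ one has $\Delta=1+x_1x_2$, so $\lambda(M)=-\cL(0,0)-\cL(-1,-1)=1$. Indeed, blowing down the first component shows that $M$ is the $(+1)$--surgery on the right--handed trefoil. This is the Poincar\'e sphere with the orientation which bounds no negative definite plumbing.
\end{example}

\section{The Seiberg--Witten invariants as Ehrhart coefficients}

\subsection{Plumbed manifolds}
We write the polynomials of (\ref{eq:fourier}) as
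\[
\fp_\xi(l)=\sum_m\fa_{\xi,m}\prod_v\frac{l_v^{m_v}}{m_v!}.
\]
Then $\fa_m(l):=\sum_\xi\xi(l)^{-1}\fa_{\xi,m}$ is the usual periodic coefficient of $\cL$. Similarly we write
\[
\sw_{\sigma_l}(M)=\sum_{\chi\in\widehat H}\chi(l)^{-1}\,\widehat\sw(\chi),\qquad\text{so that}\quad\widehat\sw(1)=\lambda(M)/|H|.
\]

Let $\Gamma$ be a plumbing tree with $\det I\ne0$. We treat two pairs $(\cL,n)$ at the same time.

(i) The signature is arbitrary, $\cL$ is given by Theorem \ref{th:main}, and $n_v=\delta_v-1$.

(ii) $I$ is negative definite and $n_v=\max\{\delta_v-2,0\}$. Here $\cL(l)$ is the quasipolynomial $\cL^{\mathcal C}_{[l]}(\mathcal T,l)$ of \cite[\S5.2]{LN}, for a chamber $\mathcal C$ which meets the interior of the Lipman cone. For $l\in\mathcal C$ it counts those non--negative integral combinations of the $E_v^*$ with $\delta_v=1$ which lie in $l+L$ but not in $l+\sum_v\Z_{\ge0}E_v$.

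In both cases
\begin{equation}\label{eq:diff}
\prod_v(1-x_v)^{n_v}\cdot\cL=N\quad\text{on }L'.
\end{equation}
In case (i) this is Theorem \ref{th:main}. In case (ii) both sides are quasipolynomials, and they agree on a translate of an open cone by \cite[\S\S2.2, 4.3]{LN}.

Set $J:=-I^{-1}$ and $\kappa:=K+\sum_vn_v\mu_v$, and define the normalizing constant
\[
\epsilon:=-\frac{\kappa^2-\sign(I)}8-\frac1{24}\sum_vn_vJ_{vv}.
\]
For a character $\xi$, let $n(\xi)$ be obtained from $n$ by replacing $n_v$ with $0$ whenever $\xi(\mu_v)\ne1$.

\begin{theorem}\label{th:tree}
The following hold in both cases (i) and (ii).

(a) For all $v,w\in\cV$,
\[
\fa_{1,n+e_v+e_w}=J_{vw},\qquad \fa_{1,n+e_v}=\tfrac12(J\kappa)_v,\qquad \fa_{1,n}=\epsilon-\widehat\sw(1).
\]

(b) For every $\chi\in\widehat H\setminus\{1\}$,
\[
\widehat\sw(\chi)=-\,\fa_{\chi,n(\chi)}\prod_{\chi(\mu_v)\ne1}\big(1-\chi(\mu_v)\big)^{n_v}.
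\]

(c) Let $H_0\subset H$ be generated by the classes $[\mu_v]$ with $n_v>0$. Then
\[
\fa_n(l)=\epsilon-\frac1{|H_0|}\sum_{h\in[l]+H_0}\sw_{\sigma_h}(M).
\]
The identity $\fa_n(l)=\epsilon-\sw_{\sigma_l}(M)$ holds for all $l$ if and only if $H_0=0$.

In particular, all these coefficients are independent of the choices made in the construction of the polytope, and of the chamber in case (ii).
\end{theorem}

\begin{proof}
Let $N_\xi$ be the polynomials in the decomposition (\ref{eq:fourier}) of $N$. Then
\[
N_1(l)=-\widehat\sw(1)-\frac{(K+2l)^2-\sign(I)}8,
\]
while $N_\chi=-\widehat\sw(\chi)$ for $\chi\in\widehat H\setminus\{1\}$, and $N_\xi=0$ for $\xi\notin\widehat H$. With $\partial_v=\partial/\partial l_v$, equation (\ref{eq:diff}) becomes
\begin{equation}\label{eq:diff2}
\prod_v\big(1-\xi(\mu_v)e^{-\partial_v}\big)^{n_v}\,\fp_\xi=N_\xi .
\end{equation}

Take $\xi=1$. We have $y/(1-e^{-y})=e^{y/2}(1-y^2/24+\cdots)$, and $N_1$ is quadratic with $\partial_v\partial_wN_1=J_{vw}$. Hence
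\[
\partial^n\fp_1(l)=N_1(l+n/2)-\frac1{24}\sum_vn_vJ_{vv}.
\]
The Taylor coefficients of this identity at $l=0$ give (a).

Take $\xi\ne1$. The operator in (\ref{eq:diff2}) is the product of $\partial^{n(\xi)}$ and an invertible operator with constant term $\prod_{\xi(\mu_v)\ne1}(1-\xi(\mu_v))^{n_v}$. Since $N_\xi$ is constant, $\partial^{n(\xi)}\fp_\xi$ is constant as well, and it equals $N_\xi$ divided by this product. This proves (b).

The same fact shows that, for $\xi\ne1$, the coefficient $\fa_{\xi,n}$ equals $N_\xi$ if $n(\xi)=n$, and vanishes otherwise. Therefore
\[
\fa_n(l)=\epsilon-\sum_{\chi\in\widehat H,\ \chi|_{H_0}=1}\chi(l)^{-1}\widehat\sw(\chi),
\]
which is the formula in (c).

Finally, suppose that $\sw$ equals its average over the cosets of $H_0$, and let $b\in L'$ have its class in $H_0$. Then $N(l+b)-N(l)=b^TJl+\mathrm{const}$. By Theorem \ref{th:main} the function $N$ takes integral values. Hence $Jb$ is integral, that is, $b\in L$. So $H_0=0$.
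\end{proof}

In case (ii) with $H=0$, the theorem recovers the formulae of \cite[\S8.2]{LN}. For a star--shaped graph, $H_0=0$ is the assumption $\mathfrak o=1$ of \cite[\S6.5]{LN}.

\subsection{Arbitrary rational homology spheres}
Let $\bL$ be any framed link with $\det I\ne0$ and $\Gamma$ connected, and let $\cL$ be given by Theorem \ref{th:main}. It is convenient to expand $\fp_1$ around the point $-K/2-\rho$, so we put $\fb_m:=\partial^m\fp_1(-K/2-\rho)$. We also write $\Delta(\chi e^{-z})=\sum_m\gamma_{\chi,m}z^m$.

\begin{theorem}\label{th:general}
With the notations of Lemma \ref{lem:initial},
\[
\frac{\sign(I)}8-\frac{\lambda(M)}{|H|}=\sum_TI_T\,\fb_{n(T)}+\sum_{|m|=s}\gamma_m\fb_m ,
\]
where $T$ runs over the spanning trees of $\Gamma$. For $\chi\in\widehat H\setminus\{1\}$ one has
\[
\widehat\sw(\chi)=-\sum_{|m|=\omega(\chi)}\gamma_{\chi,m}\,\fa_{\chi,m}.
\]
\end{theorem}

\begin{proof}
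By Theorem \ref{th:main}(b), $\Delta(\chi e^{-\partial})\fp_\chi=N_\chi$ for all $\chi\in\widehat H$. By the parity of $C$ we have $\Delta(e^{-\partial})=e^{-\partial_\rho}C(\partial)$. Evaluate the identity for $\chi=1$ at $l=-K/2$, and use Lemma \ref{lem:initial}(a) and $\deg\fp_1\le s$. This gives the first formula. The second follows from Lemma \ref{lem:initial}(c) and $\deg\fp_\chi\le\omega(\chi)$.
\end{proof}

Since $|n(T)|=s-2$, the numbers $\fb_{n(T)}$ are third coefficients of $\cL$. The sum over $|m|=s$ involves only the top degree part, that is, the signed volume of $P(l)$.

\begin{remark}
If the polytope is allowed to depend on $\Delta$, a formal device turns $N(l)$ into a single coefficient of an unsigned count. Write $\sum_b\iota_bP(l-b)$ as a sum of half--open convex polytopes with weights $\pm1$. Multiply the positive pieces by the closed interval $[0,t]$ and the negative ones by the open interval $(0,t)$, where $t\in\Z_{>0}$. The number of lattice points in their disjoint union is linear in $t$, with constant term $N(l)$.
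\end{remark}

\section{The case of positive first Betti number}

\subsection{The construction}
Assume that $\Gamma$ is connected and $\det I=0$. By Lemma \ref{lem:order} we can number the vertices in such a way that
\[
\mu_p\notin U_p:=\Q\langle\nu_1,\dots,\nu_p\rangle\quad\text{for all }p .
\]
Call $p$ \emph{redundant} if $U_p=U_{p-1}$. In this case let $o_p$ be the order of $\nu_p$ modulo $\Z\langle\nu_1,\dots,\nu_{p-1}\rangle$. The remaining vectors $\nu_p$ form an ordered basis of $U_s$. Choose a rational linear form $\phi$ which vanishes on $U_s$, but on no $\mu_p\notin U_s$.

Let $m_p$ and $m'_p$ be the variables belonging to $\mu_p$ and $\nu_p$. We define a weight on $\R^{2s}$ as the product of the following factors:

(1) the weight (\ref{eq:weight}) of the list formed by the above basis and by those $\mu_p$ which lie in $U_s$;

(2) the characteristic function of $0\le m'_p<o_p$, for each redundant $p$;

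(3) the function $\theta^{\sgn\phi(\mu_p)}(m_p)$, for each $\mu_p\notin U_s$.

Let $P(l)$ be the restriction of this weight to the space $\sum_p(m_p\mu_p+m'_p\nu_p)=l$. Applying $\phi$ to this equation bounds the variables in (3). So $P(l)$ is bounded by Theorem \ref{th:tower}(a). We denote its lattice point count by $\cL(l)$.

\subsection{The lattice point formula}
By the theorem of Meng, Taubes and Turaev \cite{MT,T1}, see also \cite[\S12]{T2}, the Seiberg--Witten invariant $SW(\sigma_l)$ is the coefficient of $[l]$ in $\tau_M$, up to a sign independent of $l$. If $b_1(M)=1$, we expand $\tau_M$ in the direction $\phi$ and take $SW$ in the corresponding chamber.

\begin{theorem}\label{th:b1}
Up to a global sign, $SW(\sigma_l)=\sum_b\iota_b\,\cL(l-b)$ for every $l\in L'$.
\end{theorem}

\begin{proof}
Let $Y_p$ be the exterior filled along $\nu_1,\dots,\nu_p$, and put $F_p:=\prod_{i\le p}(1-x_i)\cdot\cL$. As in Theorem \ref{th:tower}(b), $F_p$ is the count for the list with $\mu_1,\dots,\mu_p$ deleted.

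We claim that $F_{p-1}$ is a function on $H_1(Y_p)$. Its list contains no meridian lying in $U_p$. Hence the weight does not depend on $m'_i$ for non--redundant $i\le p$, and it only imposes $0\le m_i'<o_i$ for redundant $i\le p$. Under these conditions $\sum_{i\le p}m'_i\nu_i$ runs exactly once over $\Z\langle\nu_1,\dots,\nu_p\rangle$. This proves the claim. As in Lemma \ref{lem:collapse}, we conclude that $\Delta\cdot\cL=\tau_{Y_{s-2}}F_{s-2}$.

Since $\mu_s\notin U_s$, there is a vector $z$ with $Iz=0$ and $z_s\ne0$. Then $\sum_vz_v\nu_v=0$, so $U_s=U_{s-1}$. Thus neither $\mu_{s-1}$ nor $\mu_s$ lies in $U_s$. The argument of the previous paragraph now shows that $F_{s-2}$ is a function on $H$, namely the coefficient function of $1/((1-x_{s-1})(1-x_s))$ expanded in the direction $\phi$. By (T2), the image of $\tau_{Y_{s-2}}$ in $\Z[H]$ is $(1-x_{s-1})(1-x_s)\tau_M$. Hence $\Delta\cdot\cL$ is the coefficient function of $\tau_M$.
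\end{proof}

Theorems \ref{th:main} and \ref{th:b1} together cover all closed connected oriented 3--manifolds and all their $spin^c$--structures.

\begin{thebibliography}{LNN}

\bibitem[BN]{BN} G. Braun and A. N\'emethi, Surgery formula for Seiberg--Witten invariants of negative definite plumbed 3--manifolds, J. Reine Angew. Math. 638 (2010).

\bibitem[Bu]{Bu} A. Buryak, First non--zero terms for the Taylor expansion at 1 of the Conway potential function, Moscow Univ. Math. Bull. 66 (2011).

\bibitem[DaM]{DaM} W. Dahmen and C. A. Micchelli, The number of solutions to linear Diophantine equations and multivariate splines, Trans. Amer. Math. Soc. 308 (1988).

\bibitem[DPV]{DPV} C. De Concini, C. Procesi and M. Vergne, Vector partition functions and index of transversally elliptic operators, Transform. Groups 15 (2010).

\bibitem[DM]{DM} F. Deloup and G. Massuyeau, Reidemeister--Turaev torsion modulo one of rational homology three--spheres, Geom. Topol. 7 (2003).

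\bibitem[GK]{GK} M. Grossberg and Y. Karshon, Bott towers, complete integrability, and the extended character of representations, Duke Math. J. 76 (1994).

\bibitem[Ha]{Ha} R. Hartley, The Conway potential function for links, Comment. Math. Helv. 58 (1983).

\bibitem[LN]{LN} T. L\'aszl\'o and A. N\'emethi, Ehrhart theory of polytopes and Seiberg--Witten invariants of plumbed 3--manifolds, Geom. Topol. 18 (2014). Section numbers refer to arXiv:1211.2539.

\bibitem[LNN]{LNN} T. L\'aszl\'o, J. Nagy and A. N\'emethi, Combinatorial duality for Poincar\'e series, polytopes and invariants of plumbed 3--manifolds, Selecta Math. 25 (2019).

\bibitem[LS]{LS} T. L\'aszl\'o and Zs. Szil\'agyi, On Poincar\'e series associated with links of normal surface singularities, Trans. Amer. Math. Soc. 372 (2019).

\bibitem[Le]{Le} C. Lescop, Global surgery formula for the Casson--Walker invariant, Ann. of Math. Studies 140, Princeton Univ. Press, 1996.

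\bibitem[MT]{MT} G. Meng and C. H. Taubes, $\underline{SW}=$ Milnor torsion, Math. Res. Lett. 3 (1996).

\bibitem[Ne]{Ne} A. N\'emethi, The Seiberg--Witten invariants of negative definite plumbed 3--manifolds, J. Eur. Math. Soc. 13 (2011).

\bibitem[Ni]{Ni} L. I. Nicolaescu, Seiberg--Witten invariants of rational homology 3--spheres, Commun. Contemp. Math. 6 (2004).

\bibitem[T1]{T1} V. Turaev, A combinatorial formulation for the Seiberg--Witten invariants of 3--manifolds, Math. Res. Lett. 5 (1998).

\bibitem[T2]{T2} V. Turaev, Surgery formula for torsions and Seiberg--Witten invariants of 3--manifolds, arXiv:math/0101108.

\bibitem[T3]{T3} V. Turaev, Torsions of 3--dimensional manifolds, Progress in Math. 208, Birkh\"auser, 2002.

\bibitem[W]{W} K. Walker, An extension of Casson's invariant, Ann. of Math. Studies 126, Princeton Univ. Press, 1992.

\end{thebibliography}

\end{document}
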